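# A short proof of the classification of graded-simple modules over a semisimple Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elduque and Kochetov classified the finite-dimensional graded-simple modules over a semisimple Lie algebra graded by an abelian group. We give a short proof that uses no algebraic groups, Clifford correspondence, complete reducibility or computation in the graded Brauer group. The density theorem and the linear independence of characters produce homogeneous elements, of exactly the degrees required, that act as the identity on a given simple module. The classification follows directly, for any graded associative algebra.

## 1. The theorem

Let $F$ be an algebraically closed field of characteristic $0$. Let $G$ be any abelian group and $A=\bigoplus_{g\in G}A_g$ a unital associative graded $F$-algebra. The main example is the enveloping algebra of a $G$-graded semisimple Lie algebra $\mathcal L$.

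**All $A$-modules are finite-dimensional.** "Simple" refers to ungraded modules. A nonzero graded module is *graded-simple* if it has no proper nonzero graded submodule. The shift $M^{[g]}$ is $M$ with all degrees multiplied by $g$.

A character $\chi\in\widehat G=\operatorname{Hom}(G,F^\times)$ defines an automorphism $\alpha_\chi$ of $A$, acting on $A_g$ as the scalar $\chi(g)$. The twist $M^\chi$ of a module $M$ is the space $M$ with $a$ acting as $\alpha_\chi(a)$. Thus $\widehat G$ permutes the isomorphism classes of simple modules.

For each finite orbit $\mathcal O$, choose $V\in\mathcal O$, with representation $\rho\colon A\to R=\operatorname{End}_F(V)$. Put
$$
K=\{\chi\in\widehat G: V^\chi\cong V\},\qquad
H=K^\perp=\{g\in G:\chi(g)=1\text{ for all }\chi\in K\}.
$$
Write $\bar G=G/H$ and $\bar g=gH$. We also regard $A$ as $\bar G$-graded.

**Theorem.**

1. *We have $|H|=|\mathcal O|$ and $K=H^\perp$. The algebra $R$ has a unique $\bar G$-grading for which $\rho$ preserves degrees.*

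2. *The module $V^k$ admits a $\bar G$-grading making it graded-simple for exactly one value $k=\ell$. The resulting graded module $U$ is unique up to isomorphism and shift. Moreover, $D=\operatorname{End}_R(U)\cong M_\ell(F)$ is a graded division algebra, and $R=\operatorname{End}_D(U)$.*

3. *Let $W(\mathcal O)=F\widehat G\otimes_{FK}U$, where $\kappa\in K$ acts on $U_{\bar g}$ as $\kappa(g)$. Let $A$ act by $a(\chi\otimes u)=\chi\otimes\alpha_\chi^{-1}(a)u$. The eigenspaces of $\widehat G$ make $W(\mathcal O)$ a $G$-graded-simple module. As an ungraded module it is $\bigoplus_{S\in\mathcal O}S^\ell$.*

4. *Every $G$-graded-simple module is isomorphic to $W(\mathcal O)^{[g]}$ for some finite orbit $\mathcal O$ and some $g\in G$.*

5. *Let $G_V$ be the preimage in $G$ of the support of $D$. Then $W(\mathcal O)^{[g]}\cong W(\mathcal O')^{[g']}$ if and only if $\mathcal O=\mathcal O'$ and $gG_V=g'G_V$.*

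A graded division algebra is one whose nonzero homogeneous elements are invertible. With $D$ acting on the right, the equality $R=\operatorname{End}_D(U)$ says, in the terminology of [EK1], that $D$ represents the *Brauer invariant* $[\operatorname{End}_F(V)]$ and that $\ell$ is the *graded Schur index*.

For the enveloping algebra of $\mathcal L$, every orbit is finite (Section 4). Parts (4) and (5) are then exactly the classification theorem [EK1, Theorem 8]. Parts (1)–(3) are the results needed to state that theorem, and we prove them too. The type-by-type evaluation of the Brauer invariants in [EK1, §§4–7], completed in [EK2, DEK], is a separate matter that we do not revisit.

## 2. Earlier proofs and what is new

The original proof [EK1, §§2–3] is a version of Clifford theory for the algebraic group $\widehat G$.

Billig and Lau [BL] had described graded-simple modules by thin coverings. Mazorchuk and Zhao [MZ] realized them as loop modules, in analogy with the loop algebras of [ABFP], and left the isomorphism problem open.

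Elduque and Kochetov [EK3] solved that problem and extended the invariants of [EK1] to graded associative algebras. Their route passes through maximal graded subfields of the centralizer, central images and an equivalence of categories. It also covers infinite-dimensional modules, which we do not treat. See [BKS] for a survey, and [R] for an iterative approach when $G$ is finite.

What is new here is the proof. Its key step is Lemma 1: **for every $h\in H$, some element $z_h\in A_h$ acts on $V$ as the identity.** We obtain these elements directly from $V$, before constructing any graded module. The same calculation gives the duality between $H$ and $K$.

| Step | In [EK1] | Here |
|---|---|---|
| (1) | Reduction to finitely generated $G$, algebraic groups, structure of $\operatorname{Aut}\mathcal L$ | Independence of characters |
| (2) | Graded Wedderburn theorem, group law of the graded Brauer group | A minimal graded left ideal |
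| (3) | Simplicity deduced from the decomposition into twists | Simplicity in one line, using the $z_h$ |
| (4) | Weyl's theorem, Clifford correspondence, an explicit equivariance calculation | A homogeneous component of a nonzero map |
| (5) | The same calculation, and isotypic components | Commutation with the $z_h$ |

The loop module used below is that of [MZ], and its identification with the induced module appears in [EK3, §3]. Lemma 2 is the standard graded Schur lemma. We prove everything we need about both.

## 3. Proof of the theorem

We use the following textbook facts; see [L, Ch. VI §4 and Ch. XVII].

**Density.** If $V_1,\dots,V_n$ are pairwise non-isomorphic simple modules, then $A\to\prod_i\operatorname{End}_F(V_i)$ is surjective. Also, every module over $\operatorname{End}_F(V)$ is a direct sum of copies of $V$.

**Independence of characters.** Distinct homomorphisms from a group to $F^\times$ are linearly independent. This applies equally to relations with vector coefficients, by taking coordinates.

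Finally, $\widehat G$ separates the points of $G$, because $F^\times$ is divisible and contains roots of unity of every order.

### Two lemmas

**Lemma 1.**

(a) *Evaluation identifies $H$ with the character group of the finite group $\widehat G/K$.*

(b) *For each $h\in H$ there is $z_h\in A_h$ with $\rho(z_h)=1$.*

(c) *The space $R_{\bar g}:=\rho(A_g)$ depends only on $\bar g$, and $R=\bigoplus_{\bar g\in\bar G}R_{\bar g}$.*

*Proof.* Evaluation embeds $H$ in the character group of $\widehat G/K$. Let $\xi$ be any character of $\widehat G/K$. The isomorphism classes of the twists $V^\chi$ correspond bijectively to the cosets $\chi K$. By density, some $a=\sum_g a_g\in A$, with $a_g\in A_g$, acts on every $V^\chi$ as the scalar $\xi(\chi)$. That is,
$$
\sum_g\chi(g)\,\rho(a_g)=\xi(\chi)\,1\qquad\text{for all }\chi\in\widehat G.
$$
The functions $\chi\mapsto\chi(g)$ are distinct characters of $\widehat G$. By independence, $\xi$ is one of them, say $\xi(\chi)=\chi(h)$, and $\rho(a_h)=1$. Since $\xi$ is trivial on $K$, we have $h\in H$. This proves (a) and (b).

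For $h\in H$, the inclusion $z_hA_g\subseteq A_{hg}$ gives $\rho(A_g)\subseteq\rho(A_{hg})$. Using $h^{-1}$ gives equality. The spaces $R_{\bar g}$ span $R$ by density.

Suppose now that $\sum_g\rho(b_g)=0$, where $b_g\in A_g$ and the indices $g$ lie in distinct cosets of $H$. Then $\sum_g b_g$ annihilates $V$, and hence $V^\chi$ for every $\chi\in K$. So $\sum_g\chi(g)\rho(b_g)=0$ for all $\chi\in K$. By the definition of $H$, the indices $g$ define distinct characters of $K$. Therefore every $\rho(b_g)$ is zero. ∎

Part (1) of the theorem follows from (a) and (c).

The next lemma holds for any abelian grading group. We use it for both $G$ and $\bar G$.

**Lemma 2.** *Let $M$ and $N$ be graded-simple modules. Every module homomorphism $M\to N$ is a sum of homogeneous module homomorphisms, and every nonzero homogeneous one is bijective. Hence, if there is any nonzero module homomorphism $M\to N$, then $N$ is isomorphic to a shift of $M$.*

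*Proof.* Since $M$ is finite-dimensional, a linear map $f\colon M\to N$ is a finite sum of maps $f_t$ with $f_t(M_g)\subseteq N_{gt}$ for all $g$. If $f$ is a module homomorphism, so is each $f_t$: compare degrees in $f(am)=af(m)$ for homogeneous $a$ and $m$. The kernel and image of $f_t$ are graded submodules. So a nonzero $f_t$ is a graded isomorphism $M^{[t]}\to N$. ∎

### Proof of (2)

The $\bar G$-graded $A$-modules with underlying module of the form $V^k$ are precisely the graded $R$-modules. A graded-simple one, $U$, exists: take a minimal nonzero graded left ideal of $R$. Any two are sums of copies of $V$, so there is a nonzero homomorphism between them. By Lemma 2, they are isomorphic up to shift.

Write $U=V\otimes F^\ell$ as an ungraded module. The centralizer of $R$ is $D=1\otimes M_\ell(F)$, and the centralizer of $D$ is $R$. By Lemma 2, $D$ is a graded division algebra. ∎

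In particular, $G_V$ is the group of all $t\in G$ such that $U$ has an automorphism of degree $\bar t$.

### Proof of (3)

Define a $G$-graded module $W$, the loop module of $U$, by
$$
W=\bigoplus_{g\in G}U_{\bar g}\otimes g\ \subseteq\ U\otimes FG,
\qquad a(u\otimes g)=au\otimes xg\quad(a\in A_x).
$$
It has dimension $|H|\dim U$.

Let $0\neq u\in U_{\bar g}$. Then $Ru=U$, so Lemma 1(c) gives, for every $x\in G$,
$$
A_x(u\otimes g)=R_{\bar x}u\otimes xg=U_{\bar x\bar g}\otimes xg=W_{xg}.
$$
Thus $W$ is graded-simple.

It remains to identify $W$ with $W(\mathcal O)$. Let $\chi_1,\dots,\chi_n$ represent the cosets of $K$ in $\widehat G$. As an ungraded module,
$$
W(\mathcal O)=\bigoplus_j\chi_j\otimes U\cong\bigoplus_jU^{\chi_j^{-1}}\cong\bigoplus_{S\in\mathcal O}S^\ell .
$$
Define
$$
\Phi\colon W\to W(\mathcal O),\qquad
\Phi(u\otimes g)=\sum_j\chi_j(g)^{-1}\,\chi_j\otimes u .
$$
This map is $A$-linear by the definitions of the two actions.

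It sends $\bigoplus_{h\in H}U_{\bar g}\otimes gh$ to $\bigoplus_j\chi_j\otimes U_{\bar g}$ by the matrix $(\chi_j(gh)^{-1})_{j,h}$. By Lemma 1(a), this is the character table of $\widehat G/K$, up to nonzero factors $\chi_j(g)^{-1}$. Hence $\Phi$ is bijective.

The formula for $\Phi$ does not depend on the representatives $\chi_j$. Replacing them by $\chi\chi_j$ shows that $\chi\cdot\Phi(u\otimes g)=\chi(g)\Phi(u\otimes g)$. So $\Phi$ is a graded isomorphism. ∎

### Proof of (4)

Let $M$ be graded-simple, and let $S\subseteq M$ be a simple submodule. Multiplying each $M_g$ by $\chi(g)$ gives an isomorphism $M\to M^\chi$. Hence every twist $S^\chi$ embeds in $M$, and the orbit $\mathcal O$ of $S$ is finite by the Jordan–Hölder theorem.

By (3), there is a nonzero homomorphism $W(\mathcal O)\twoheadrightarrow S\hookrightarrow M$. By Lemma 2, $M$ is isomorphic to a shift of $W(\mathcal O)$. ∎

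### Proof of (5)

By (3), the underlying ungraded module determines $\mathcal O$. It remains to show that $W$ has an automorphism of degree $t$ if and only if $U$ has one of degree $\bar t$.

An automorphism of $W$ of degree $t$ is a map $u\otimes g\mapsto d_g(u)\otimes gt$, where the $d_g\colon U_{\bar g}\to U_{\bar g\bar t}$ are linear bijections satisfying
$$
d_{xg}(au)=a\,d_g(u)\qquad(a\in A_x,\ u\in U_{\bar g}).
$$
An automorphism of $U$ of degree $\bar t$ is such a family in which $d_g$ depends only on $\bar g$. This extra condition is automatic: taking $a=z_h$ gives $d_{hg}=d_g$ for all $h\in H$. ∎

The theorem is proved.

## 4. Semisimple Lie algebras

Let $A$ be the enveloping algebra of a finite-dimensional $G$-graded semisimple Lie algebra $\mathcal L$. Graded $\mathcal L$-modules are the same as graded $A$-modules. The simple modules are the $V_\lambda$, with $\lambda=\sum_i m_i\omega_i$ dominant integral.

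Restriction to the $i$-th simple root subalgebra $\mathfrak{sl}_2$ gives $m_i<\dim V_\lambda$. So there are only finitely many simple modules of each dimension. Twisting preserves dimension, and therefore every orbit is finite.

For $V=V_\lambda$, our groups $K$, $H$ and $G_V$ are the groups $K_\lambda$, $H_\lambda$ and $G_\lambda$ of [EK1]. Our $W(\mathcal O)$ is the module of [EK1, Definition 7]. Parts (4) and (5) thus give [EK1, Theorem 8] in full.

The criterion for gradability [EK1, Corollary 9] also follows. This is the only place where we use Weyl's complete reducibility theorem.

**Corollary.** *An $\mathcal L$-module admits a compatible $G$-grading if and only if, on each $\widehat G$-orbit, the multiplicities of the simple modules are equal and divisible by the graded Schur index.*

*Proof.* A graded module has a composition series with graded-simple factors, so the condition is necessary by (3) and (4). Conversely, by Weyl's theorem and (3), a module satisfying the condition is isomorphic to a direct sum of modules $W(\mathcal O)$. ∎

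**Example.** Grade $\mathfrak{sl}_3$ by $G=\{e,h\}$, with skew-symmetric matrices in degree $e$ and symmetric matrices in degree $h$. Let $V=F^3$ and $x=\operatorname{diag}(1,1,-2)$. The element $z_h=(3x-x^3)/2$ of the enveloping algebra has degree $h$ and acts on $V$ as the identity. Here $H=G$, $\ell=1$ and $W(\mathcal O)\cong V\oplus V^*$.

## 5. Supplement: arbitrary characteristic

This section is not needed for the theorem. It shows that the same argument works in positive characteristic, where characters need not detect the grading.

Let $F$ be algebraically closed of any characteristic. For a simple module $V$, write $R_g=\rho(A_g)$. Say that $V$ has *finite support* if only finitely many $R_g$ are nonzero. For such $V$, we now take Lemma 1(b) as the definition of $H$:
$$
H=\{h\in G:1\in R_h\}.
$$
This set is finite, contains $e$ and is closed under products, so it is a subgroup. As before, $R_g$ depends only on $gH$.

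The next lemma is a form of the loop realization of graded-simple algebras [ABFP]. We prove it directly.

**Lemma 3.** $R=\bigoplus_{gH\in G/H}R_g$.

*Proof.* Fix $0\ne x\in R_g$, and put $I_k=\sum_{sgt=k}R_sxR_t\subseteq R_k$. Since $R$ is simple, $\sum_kI_k=R$. We first show that $1\in I_e$.

Let $\varepsilon\in I_e$ be an idempotent of maximal rank, and suppose that $\eta=1-\varepsilon\neq0$. The trace does not vanish on $\eta R\eta$, so some $y\in\eta I_k\eta$ is not nilpotent. Since $0\neq y^n\in R_{k^n}$ for all $n\geq1$, the element $k$ has finite order $m$. Then $y^m$ is a non-nilpotent element of the algebra $\eta I_e\eta$. Some polynomial in $y^m$ without constant term is a nonzero idempotent $\varepsilon'$. The idempotent $\varepsilon+\varepsilon'\in I_e$ contradicts maximality. Hence $1\in I_e$.

Suppose now that $x_1+\dots+x_n=0$, with $0\ne x_i\in R_{g_i}$, the cosets $g_iH$ distinct, and $n\geq1$ minimal. By the above, $1=\sum_jb_jx_1c_j$ with $b_j\in R_{s_j}$, $c_j\in R_{t_j}$ and $s_jt_j=g_1^{-1}$. Put $y_i=\sum_jb_jx_ic_j\in R_{g_ig_1^{-1}}$. Then
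$$
1+y_2+\dots+y_n=0.
$$
Taking the commutator with any $b\in R_s$ gives a shorter relation, whose terms must all vanish. So every $y_i$ is a scalar. Some $y_i$ with $i\ge2$ is nonzero, whence $g_ig_1^{-1}\in H$, a contradiction. ∎

The proof of (2) now applies unchanged and defines $U$, $D$ and $G_V$.

**Proposition.** *Let $\mathcal O$ range over the $\widehat G$-orbits of simple modules of finite support, and let $W(\mathcal O)$ now denote the loop module $W$. Then $W(\mathcal O)$ is graded-simple, and parts (4) and (5) of the theorem hold for these orbits.*

*Proof.* The proofs of graded simplicity and of the criterion for shifts used only Lemma 1(b,c), so they remain valid.

A simple submodule $S$ of a graded-simple module $M$ has finite support, because $M$ has only finitely many nonzero components. As before, all twists of $S$ embed in $M$, including the chosen representative $V$. The surjection $W\to U$, $u\otimes g\mapsto u$, shows that $V$ is a quotient of $W$. Lemma 2 gives (4).

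It remains to recover $\mathcal O$ from $W$. Let $p\colon W\to S$ be any simple quotient. The element $z_h$ acts on $W$ by $u\otimes g\mapsto u\otimes hg$, and this operator commutes with $A$. So the $z_h$ act on $S$ through a character of $H$, which extends to some $\chi\in\widehat G$. The rule
$$
u\mapsto\chi(g)^{-1}p(u\otimes g)\qquad(u\in U_{\bar g})
$$
is independent of the representative $g$ and defines a nonzero homomorphism $U^\chi\to S$. Hence $S\cong V^\chi$ lies in $\mathcal O$. ∎

In characteristic $p$, the module $W$ need not be semisimple as an ungraded module. An example is $W=A=FG$ with $|G|=p$.
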